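# Dynamical selection and multicriticality in random networks with arbitrary reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical mean-field equations of a rate network whose Gaussian couplings have a non-zero mean and any reciprocity $-1<\gamma<1$. For $\gamma\neq0$ the effective neuron is neither Gaussian nor Markovian. We prove that, near the onset of activity, its correlation function obeys a nonlinear heat equation, and we determine the state it selects. No stationarity assumption or closure scheme is used, and the errors are controlled for all later times. At gain $gJ(1+\gamma)=1+\epsilon$, the spin-glass correlation function is, to leading order, the separatrix $\epsilon\,\mathrm{sech}(\tau/\tau_c)$, with $\tau_c=\epsilon^{-1}\sqrt{3(1+\gamma)/(1-\gamma)^3}$. Its Lyapunov exponent is asymptotic to $(1-\gamma^2)\epsilon^2/2$. With $\delta=1+\gamma-1/gJ$, ferromagnetic order appears at $J_0/J\simeq1+\delta^2/6$ and chaos ends at $J_0/J\simeq1+\delta^2$. Between these lines the dynamics selects a chaotic ferromagnetic state, which we give in closed form.

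> The mean-field equations of a disordered network usually have many steady states, and listing them does not tell us which one is reached. When reciprocal couplings are correlated, even the list is unavailable, because each neuron interacts with its own past. We show that near the critical point this memory stays short while the correlations become slow. The separation of time scales reduces the selection problem to a partial differential equation that can be analysed globally.

## I. Introduction

Large networks with random non-reciprocal interactions can sustain irregular activity without external drive. The standard example is the model of Sompolinsky, Crisanti and Sommers (SCS) [1].

Martorell, Calvo, Annibale and Muñoz [2] studied this model with a mean coupling $J_0$ and a correlation $\gamma$ between reciprocal couplings. For $\gamma=0$, their simulations and stability analysis indicate that the spin-glass phase selects a separatrix from a continuum of steady states. For $\gamma\ne0$, they located the instability of the quiescent state. They left open the critical behaviour of the order parameters and the boundary between the spin glass and the ferromagnet.

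The uncorrelated case is the best understood. Its stationary critical behaviour is classical [1,3,4]. A chaotic ferromagnetic phase and its boundaries have been obtained from the stationary equations [5,6], and related models with Gaussian force fields are studied in [7,8]. For rate networks with $\gamma\neq0$, Martí, Brunel and Ostojic [9] solved the linear noise-driven regime and studied the chaotic regime numerically. Sherf *et al.* [10] estimated the number of fixed points and measured Lyapunov exponents in simulations. We know of no analytical solution for the chaotic state at $\gamma\ne0$.

Here we answer both questions of [2] near the onset of spin-glass order, for every $|\gamma|<1$. We do so by following the initial-value problem, so selection of the separatrix is proved. At $\gamma=0$ the formulas agree with the stationary theories of [3,6].

The method draws on several earlier ideas. We split the action of the coupling matrix into a Gaussian part and a reaction term, as in [11], and represent these by a shift and its adjoint, as in free probability. MacLaurin and Vilanova [12] use a related shift for the fully asymmetric spherical model. Our maximum principle is in the spirit of Modica's gradient bound [13].

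Sec. II defines the model and Sec. III the critical regimes. Sec. IV states the results, and Sec. V discusses their scope. The proofs are in the Appendices.

## II. Rate model

The rates obey
$$\dot x_i=-x_i+\tanh\Big(g\sum_kJ_{ik}x_k\Big),\qquad i=1,\dots,N.\tag{1}$$
The couplings are Gaussian, with mean $J_0/N$, variance $J^2/N$ and $\operatorname{Cov}(J_{ik},J_{ki})=\gamma J^2/N$. We fix $\gamma\in(-1,1)$, absorb $J$ into $g$, and write $j=J_0/J$.

## III. Linear-stability analysis

The bulk of the spectrum fills an ellipse with right edge $1+\gamma$ [14]. For $j>1$ there is also an outlier at $j+\gamma/j$ [15]. The bulk destabilizes the quiescent state at $g_c=1/(1+\gamma)$, and the two instabilities meet at $j=1$. We set
$$g=g_c(1+\epsilon),\qquad \Lambda=\frac{1+\gamma}{1-\gamma},\qquad \theta=\epsilon\sqrt{\frac{1-\gamma^2}{3}},\qquad \tau_c=\frac{\Lambda}{\theta}.\tag{2}$$

The initial rates are independent of the couplings. They are independent copies of
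$$x(0)=\sqrt\epsilon\,\zeta+m\epsilon^2,$$
where $\zeta$ is a fixed bounded symmetric variable of variance one and $m$ is a fixed bias. We let $\epsilon\downarrow0$ in two regimes:

* **(i)** $j<1$ is fixed. This is the spin-glass critical line.
* **(ii)** $j=1+\beta(1+\gamma)^2\epsilon^2/6$, with $\beta\notin\{1,6\}$ fixed and $m\ne0$. This is the neighbourhood of the multicritical point.

If $m=0$, then $j$ drops out of the mean-field equations and regime (i) applies for every $j$.

## IV. Path-integral formalism

Our starting point is the effective process obtained for $N\to\infty$ in [2]:
$$\dot x=-x+\tanh h,\qquad h=g(\xi+\gamma\,rx+jM).\tag{3}$$
Here $M=\mathbb Ex$, and $\xi$ is a centred Gaussian field with covariance $C(t,s)=\mathbb E\,x(t)x(s)$. The retarded term is $(rx)(t)=\int_0^tr(t,s)x(s)\,ds$, with $r(t,s)=\mathbb E\,\delta x(t)/\delta\xi(s)$. We write $q(t)=C(t,t)$.

### A. Amplitude equation

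Introduce the slow time $T=\theta^2t$, the lag $z=(t-s)/\tau_c$, and
$$u=\frac{C(t,s)}{\epsilon},\qquad H=\frac{3M^2}{(1+\gamma)^2\epsilon^3}.$$
Appendices A and B show that these converge to a solution of
$$u_T=u_{zz}-\mu u+2u^3+H,\qquad \dot H=(\beta-\mu)H,\qquad u(T,0)=1.\tag{4}$$
The last condition fixes $\mu(T)=2+H+u_{zz}(T,0)$. In regime (i), $H\equiv0$ and we put $\beta=0$. Reciprocity enters only through the scales in Eq. (2).

### B. Fixed-point and non-fixed-point steady states

Stationary solutions of Eq. (4) describe a particle in a quartic potential. They include the fixed point $u\equiv1$, a continuum of periodic orbits, and the separatrices
$$U_a(z)=a+\frac{\omega^2}{2a+(1+a)\cosh\omega z},\qquad \omega^2=(1-a)(1+3a).\tag{5}$$
The separatrix with plateau $a\in[0,1)$ has $\mu=1+2a+3a^2$ and $H=a(1+a)^2$. Note that $U_0=\operatorname{sech}$ and $U_1\equiv1$.

### C. The dynamically selected state

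Define $a_*,H_*,\mu_*$ by the following table, and put $U=U_{a_*}$.

| Phase | Parameters | $a_*$ | $H_*$ | $\mu_*$ |
|---|---|---|---|---|
| Spin glass | regime (i), or $\beta<1$ | $0$ | $0$ | $1$ |
| Chaotic ferromagnet | $1<\beta<6$ | $(\sqrt{3\beta-2}-1)/3$ | $a_*(1+a_*)^2$ | $\beta$ |
| Frozen ferromagnet | $\beta>6$ | $1$ | $\beta-2$ | $\beta$ |

**Theorem 1.** *For every $\gamma\in(-1,1)$, in both regimes,*
$$\lim_{\epsilon\downarrow0}\ \limsup_{s,t\to\infty}\left(\Big|\frac{C(t,s)}{\epsilon}-U\Big(\frac{t-s}{\tau_c}\Big)\Big|+\Big|\frac{3M(t)^2}{(1+\gamma)^2\epsilon^3}-H_*\Big|\right)=0.$$
*In the spin-glass phase, $M(t)\to0$ exponentially for every sufficiently small $\epsilon$.*

The long-time limit is taken first, and the estimate is uniform in the lag.

### D. Largest Lyapunov exponent

Perturb the initial rates infinitesimally by independent random signs $\zeta'$. The perturbation has the effective process
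$$\dot y=-y+g\operatorname{sech}^2(h)\,(\xi'+\gamma\,ry),\qquad y(0)=\zeta',\tag{6}$$
where $\xi'$ is an independent centred Gaussian field with covariance $\mathbb E\,y(t)y(s)$. Let $\lambda^+$ and $\lambda^-$ be the upper and lower limits of $(2t)^{-1}\log\mathbb E\,y(t)^2$ as $t\to\infty$.

**Theorem 2.** *If $a_*<1$, the largest eigenvalue $E_*$ of $\partial_z^2+6U^2-\mu_*$ is positive, and*
$$\lambda^\pm=\frac{1-\gamma^2}{6}\,\big(E_*+o(1)\big)\,\epsilon^2 .$$
*In the spin-glass phase $E_*=3$. If $\beta>6$, then $\lambda^+\le\frac16(1-\gamma^2)(6-\beta+o(1))\epsilon^2<0$.*

In the coordinates of the phase diagram of [2], with $\delta=1+\gamma-1/gJ$, the two boundaries are
$$\frac{J_0}{J}=1+\frac{\delta^2}{6}+o(\delta^2),\qquad \frac{J_0}{J}=1+\delta^2+o(\delta^2).$$
The first marks the onset of magnetization and the second the end of chaos. In the spin glass,
$$q\simeq\frac{\delta}{1+\gamma},\qquad \tau_c\simeq\frac{\sqrt3}{\delta}\Big(\frac{1+\gamma}{1-\gamma}\Big)^{3/2},\qquad \lambda^\pm\simeq\frac{1-\gamma}{1+\gamma}\,\frac{\delta^2}{2}.\tag{7}$$

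## V. Discussion and conclusions

Near the multicritical point, all reciprocities share one rescaled phase diagram, and both chaotic phases select a separatrix. A fixed-point calculation would put the onset of magnetization at $\beta=2$. The selected state puts it at $\beta=1$.

At fixed $\delta$, Eq. (7) shows that negative correlations strengthen chaos, which is the trend seen in [2]. At fixed $g(1+\gamma)$, the prefactor $1-\gamma^2$ instead vanishes at both ends of the range. A non-monotonic dependence was also measured in [10], although at $\epsilon=0.4$ and with its maximum at negative $\gamma$.

The theorems concern the noiseless mean-field process, with $N\to\infty$ taken first and the small initial data of Sec. III. They determine the long-time correlation up to $o(\epsilon)$, and do not assert exact time-translation invariance at fixed $\epsilon$. The estimates are not uniform as $\gamma\to\pm1$. The phase boundaries far from onset remain open for $\gamma\neq0$.

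## Appendix A: The effective process as a flow in Hilbert space

Norms and inner products are those of $L^2(\Omega)$ unless marked otherwise. Constants in $\lesssim$ do not depend on $\epsilon$.

### 1. Construction

Start from the $L^2$ space of $(\zeta,\zeta')$ and adjoin an independent isonormal Gaussian process $S$ indexed by it. Extend $S$ to the enlarged $L^2$ space using fresh independent Gaussians, and iterate. In the limit, $S$ is an isometry of $L^2(\Omega)$ into itself. Its range is a centred Gaussian space independent of $\zeta,\zeta'$.

Put $\xi=Sx$ in Eq. (3). The covariance condition is then automatic, and Picard iteration solves the Volterra system for $(x,r)$ uniquely on bounded intervals. Gaussian integration by parts gives $S^*F=\int\mathbb E[\delta F/\delta\xi(s)]\,x(s)\,ds$. Hence
$$S^*x=rx,\qquad h=g(S+\gamma S^*)x+gjM.$$

Set $P=1-SS^*$, $\nabla=1-S$ and $\mathcal L=g_c(S+\gamma S^*)-1$. Then
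$$\mathcal L=-g_c(1-\gamma S^*)\nabla,\qquad \mathcal L+\mathcal L^*=-\nabla^*\nabla,\qquad P\nabla=P.\tag{A1}$$
Thus $|\mathbb Ew|\le\|Pw\|\le\|\nabla w\|\asymp\|\mathcal Lw\|$. The norm $\|\mathcal Le^{t\mathcal L}w\|$ is nonincreasing, and $\int_0^\infty\|\nabla e^{t\mathcal L}w\|^2dt\le\|w\|^2$. Therefore
$$\|\nabla e^{t\mathcal L}w\|\lesssim t^{-1/2}\|w\|.\tag{A2}$$

### 2. Short memory

Let $t^\dagger$ be the first time at which $q=2\epsilon$ or $M^2=\epsilon^{5/2}$. All estimates in this appendix are uniform on $[0,t^\dagger]$.

Let $r_0$ be the causal convolution kernel solving $(\partial_t+1)r_0=g_c(1+\gamma r_0^2)$. Its Laplace transform is the small root of
$$1/\hat r_0+\gamma\hat r_0=(1+\gamma)(1+p).$$
By the Joukowski map, $\hat r_0(0)=1$ and $|\hat r_0|\le1$ for $\operatorname{Re}p\ge0$. Also, $|\gamma|\sup|\hat r_0|^2<1$ on $\operatorname{Re}p\ge-\kappa$ for some small $\kappa>0$. Define
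$$|f|_t^2=\int_0^te^{-2\kappa(t-s)}f(s)^2ds,\qquad [f](t)=\sup_{s\le t}e^{-\kappa(t-s)/4}\|f(s)\|.$$

For any function $0\le D\le1$, consider
$$\dot y=-y+Dh'+f_2,\qquad h'=g(\gamma ry+f_1).$$
If $g=g_c$ and $r=r_0$, eliminating $y$ gives $h'=-\gamma r_0^2(1-D)h'$ plus data terms. This is a contraction in $|\cdot|_t$, so
$$|y(t)|+|y|_t+|h'|_t\lesssim|f_1|_t+|f_2|_t+e^{-\kappa t}|y(0)|.\tag{A3}$$
The estimate persists while $r-r_0$ has small operator norm in $|\cdot|_t$. Assume this provisionally.

Applying Eq. (A3) to the pathwise response gives $|rf(t)|\lesssim|f|_t$. Applying it to $x$, with $D=\tanh h/h$, and using that $\xi$ is Gaussian, gives
$$\|h(t)\|_{L^p}\lesssim_p[x](t)\lesssim\sqrt\epsilon\qquad(p<\infty).\tag{A4}$$

From now on $D=\operatorname{sech}^2h$ and $\alpha=\mathbb ED$. Let $\mathcal T=\delta h/\delta\xi$. Averaging the response equation gives
$$(\partial_t+1)r=\alpha g(1+\gamma r^2)+n,\qquad n=\mathbb E[(D-\alpha)\mathcal T].\tag{A5}$$
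In $n$ we may replace $\mathcal T$ by $\mathcal T-\mathcal T_1$, where $\mathcal T_1$ is the deterministic response for $D\equiv1$. The difference is driven by $f_2=(D-1)\mathcal T_1f$. Equations (A3) and (A4) therefore give the first bound in
$$|nf(t)|\lesssim\epsilon^2|f|_t,\qquad |(r-r_0)f(t)|\lesssim\epsilon|f|_t.\tag{A6}$$
For the second, Eq. (A5) gives $r-r_0=r_0[\gamma(r-r_0)r+O(\epsilon)]$, which is again a contraction. Thus $r-r_0$ has operator norm $O(\epsilon)$. Continuity in $t$ removes the provisional assumption.

### 3. Separation of the amplitude

Put $\mathcal N=\tanh h-\alpha h$, so that $S^*\mathcal N=nx$. Put also $\nu=\alpha(1+\epsilon)-1$ and $\bar n=n1$. Then, exactly,
$$\dot x=(1+\nu)\mathcal Lx+(\nu+\bar n)x+B+e,$$
where $B=\alpha gjM+P\mathcal N=PB$ and $e=S(nx)-\bar nx$. Equations (A1), (A4) and (A6) give
$$\begin{gathered}\|B\|\lesssim|M|+\epsilon[x],\qquad \|e\|\lesssim\epsilon^2([\dot x]+\|\nabla x\|)\lesssim\epsilon^2[x],\\ \nu=\epsilon-q+O(\epsilon^2+\|\nabla x\|^2).\end{gathered}\tag{A7}$$
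The last relation uses $\alpha=1-\|h\|^2+O(\epsilon^2)$ and $\|h\|^2=q+O(\epsilon^2+\|\nabla x\|^2)$.

Let $\varphi=\exp\int_0^t(\nu+\bar n)$ and $w=x/(A\varphi)$, with $A>0$ a constant. A tilde denotes division by $A\varphi$. Then
$$\dot w=(1+\nu)\mathcal Lw+\tilde B+\tilde e.\tag{A8}$$
We call the evolution without $\tilde B,\tilde e$ *free*. Since $|\langle w,\tilde B\rangle|\le\|\nabla w\|\|\tilde B\|$, every equation of this form satisfies
$$\frac{d}{dt}\|w\|^2+\frac12\|\nabla w\|^2\le4\|\tilde B\|^2+2\|w\|\|\tilde e\|.\tag{A9}$$
In particular, $\dot q\le2(\epsilon-q)q+O(\epsilon^{5/2})$. So $t^\dagger$ can be reached only through the condition on $M$.

### 4. Mean activity

**Lemma 1.** *In regime (i), $|M(t)|\lesssim\epsilon^2e^{-\kappa t/4}$. In regime (ii), $|M|\lesssim\epsilon^2$ up to time $\log^2\epsilon$, and afterwards*
$$M(t)=(1-\gamma)m\epsilon^2\varphi(t)\exp\big[\tfrac12\beta\theta^2t+\iota(t)\big],$$
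*where $\iota(\log^2\epsilon)=o(1)$ and $\dot\iota=O(\epsilon^{5/2})$.*

*Proof.* Keep $r$ and $\xi$ fixed, and multiply the mean input and the initial bias by a parameter in $[-1,1]$. The resulting mean is odd in that parameter. Three applications of Eq. (A3) bound its third derivative by $O([M]^3)$. Its value and its first derivative at $1$ therefore differ by $O([M]^3)$. This gives
$$\varrho:=M-jrM=M(0)\big(r_0(t)/g_c+O(\epsilon e^{-\kappa t})\big)+O([M]^3).$$
The first term is the response to the initial bias, compared with the case $D\equiv1$ through Eq. (A3). In particular,
$$[\varrho]\lesssim\epsilon^{5/2}[M]+|M(0)|e^{-\kappa t/4}.$$

For fixed $j<1$, the function $1-j\hat r_0$ has no zero in $\operatorname{Re}p\ge-\kappa$ if $\kappa$ is small. Hence $[M]\lesssim[\varrho]$, which proves the first claim.

In regime (ii), put $V=(1-\gamma r/j)^{-1}M$ and $Q=rV$. Then $V=jQ+O([\varrho])$ and $M=(j-\gamma/j)Q+O([\varrho])$. Use Eq. (A5) and the factorization $1+\gamma r^2-(j+\gamma/j)r=(1-jr)(1-\gamma r/j)$ to obtain
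$$\dot Q=\big(\nu+\tfrac12\beta\theta^2+O(\epsilon^3)\big)Q+nV+\alpha g\varrho.$$
Up to time $\log^2\epsilon$, Gronwall's inequality gives $Q=M(0)(\int_0^tr_0+o(1))$. After that, the initial term in $\varrho$ is negligible. While $[Q]\le2|Q|$ we have $\dot Q=O(\epsilon)Q$, which in turn preserves this inequality. Hence $nV=\bar nQ+O(\epsilon^3)Q$, and integration gives the formula for $Q$. The formula for $M=(j-\gamma/j)Q+O([\varrho])$ follows, up to a further factor $1+O(\epsilon^2)$ that plays no role and that we leave implicit. ∎

## Appendix B: Derivation of the amplitude equation

A *window* is a sequence of intervals $t=t_\epsilon+T/\theta^2$, $0\le T\le T_1$, contained in $[0,t^\dagger]$, with $\liminf\theta^2t_\epsilon>0$. It is *regular* if $q(t_\epsilon)\ge\epsilon^3$ and, for some choice of $A$,
$$1\lesssim\|w\|\le[w]\lesssim1,\qquad |\mathbb Ew|\lesssim\epsilon$$
throughout the window. Constants may now depend on the window. Limits are taken along subsequences, locally uniformly in $T>0$ and $z$.

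**Lemma 2.** *On a regular window, $q/\epsilon\to1$, $\|w\|^2\to v_0(T)$ and $\mathbb Ew/(\theta\sqrt\Lambda)\to b(T)=b_0e^{\beta T/2}$. For two regular windows, the second marked by primes,*
$$\big\langle w(t_\epsilon+T/\theta^2),\,w'(t'_\epsilon+T/\theta^2-z\tau_c)\big\rangle\to X(T,z),$$
*where*
$$X_T=X_{zz}+\frac{2X^3}{v_0v_0'}+bb'.\tag{B1}$$

*Proof.* The statement about $b$ is Lemma 1.

*Compactness.* Equation (A9) gives $\int\|\nabla w\|^2dt\lesssim1$. It also shows that, for a slow time $2\eta$, $w$ stays within $O(\sqrt\eta)$ of a free solution. During the second half of that time, Eq. (A2) bounds the gradient and time derivative of the free solution by $O(\theta/\sqrt\eta)$. Two free solutions satisfy
$$(\partial_t+\partial_s)\langle w(t),w'(s)\rangle=-(1+\nu)\langle\nabla w,\nabla w'\rangle+(\nu'-\nu)\langle w,\mathcal Lw'\rangle,\tag{B2}$$
so their overlap is Lipschitz in $(T,z)$, with a constant depending on $\eta$. This proves equicontinuity of the true overlaps. It also shows that $\|\nabla w\|$ and $\|\dot w\|$ tend to zero. Hence $\tilde e=o(\epsilon^2)$.

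*Saturation.* For $p=A^2\varphi^2$, Eq. (A7) gives
$$\frac d{dt}p^{-1}=-2\big(\epsilon+O(\epsilon^2)\big)p^{-1}+2\|w\|^2+O(\|\nabla w\|^2).\tag{B3}$$
Solving this linear equation gives $\epsilon/p\to v_0$. Thus $q/\epsilon\to1$ and $\nu=o(\epsilon)$.

*Source.* We have $\|h-\xi\|=o(\sqrt\epsilon)$. By Eq. (A4) and interpolation, the same holds in $L^6$. Consequently
$$B=g_cM-\tfrac13(\xi^3-3q\xi)+o(\epsilon^{3/2}).\tag{B4}$$
In particular, $B$ changes by $o(\epsilon^{3/2})$ over bounded times.

Applying $P$ to Eq. (3) gives $(\partial_t+1-\alpha g\gamma r)Px=B$. By Eq. (A6), $Px=r_0B/g_c+o(\epsilon^{3/2})$. Since $\int r_0=1$,
$$g_cPw=\tilde B+o(\epsilon).\tag{B5}$$

*Transport.* Put $d=(S^*-1)w$, so that $\nabla w=Sd+Pw$. The identity $(S^*-1)\mathcal L=\mathcal L(S^*-1)+g_cP$ gives
$$\dot d=(1+\nu)\mathcal Ld+\big((1+\nu)g_cPw-\tilde B\big)+(S^*-1)\tilde e.$$
Equations (A9) and (B5) imply $\int\|\nabla d\|^2dt=o(1)$. Inserting $\mathcal Lw=-g_c(Sd-\gamma d+Pw)$ into Eq. (A8), we find
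$$\dot w=-d/\Lambda+o(\epsilon)$$
in root mean square over the window.

*Limit.* Add the source terms to Eq. (B2), and use $2g_c-1=1/\Lambda$. Up to an error whose time average is $o(\epsilon^2)$,
$$(\partial_t+\partial_s)\langle w,w'\rangle=-\Lambda^2\partial_t\partial_s\langle w,w'\rangle+\Lambda^{-1}\langle Pw,Pw'\rangle.$$
After division by $\theta^2$, the two derivative terms converge in distribution to $X_T$ and $X_{zz}$. Wick's formula and Eqs. (B4)–(B5) give
$$\langle Px(t),Px(s)\rangle=M(t)M(s)+\tfrac23(1+\gamma)^2C(t,s)^3+o(\epsilon^3).$$
Since $\Lambda\theta^2=(1+\gamma)^2\epsilon^2/3$, Eq. (B1) follows. ∎

For coinciding windows write $X=v$. Then $v$ is even and
$$v_T=v_{zz}+2v^3/v_0^2+b^2,\qquad v_0=v(T,0)=\|v(T,\cdot)\|_\infty.\tag{B6}$$
The substitution $u=v/v_0$, $H=b^2/v_0$, $\mu=\dot v_0/v_0$ gives Eq. (4).

Let $\Pi$ project onto the closed span of $\{S^k\zeta\}_{k\ge0}$. It commutes with $S$ and $S^*$. By Eq. (B4), $\Pi\tilde B=o(\epsilon)$. So *on a regular window, $\Pi w$ evolves freely up to $o(1)$*.

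**Lemma 3.** *Take $A^2=(1-\gamma)^2\epsilon\theta$ and $T=\theta^2t$. Every interval $0<T_0\le T\le T_1$ is a regular window. The limit is the unique mild solution of Eq. (B6) starting from a unit point mass, with $b_0\ne0$ exactly in regime (ii). It is positive and nonincreasing in $|z|$.*

*Proof.* Write $w=w^0+w^1$, where $w^0$ is the free solution starting from $\sqrt\epsilon\,\zeta/A$. Put $\tau=\int_0^t(1+\nu)$. By the method of images, the coefficient of $S^k\zeta$ in $e^{\tau\mathcal L}\zeta$ is
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{\tau(\cos\omega-1+i\sin\omega/\Lambda)}(1-\gamma e^{-2i\omega})e^{-ik\omega}\,d\omega.$$
Expand at $\omega=0$ and use Parseval's identity. This shows that $w^0$ is asymptotically a Gaussian pulse in $k$, with centre $\tau/\Lambda$ and width $\sqrt\tau$. Moreover $\|w^0\|^2\lesssim(\theta^2+T)^{-1/2}$, and the autocorrelation of $w^0$ tends to the heat kernel
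$$\Gamma_T(z)=(4\pi T)^{-1/2}e^{-z^2/4T}.$$

Lemma 1 gives $|\mathbb Ew|\lesssim\epsilon$ and the assertion about $b_0$. Equations (A7) and (A9), with Gronwall's inequality, give
$$\|w^1\|^2\lesssim\sqrt T+\epsilon^2.\tag{B7}$$
Equation (B3) gives $p\gtrsim\epsilon^2$.

Assume $T_1\ge1$, and stop if $\|w\|^2$ falls to $\Gamma_{T_1}(0)/2$. By Eq. (B7), this cannot happen at small $T$. Before the stop, $M^2=q(\mathbb Ew)^2/\|w\|^2\lesssim\epsilon^3$. So $t^\dagger$ is not reached, and the windows are regular.

For any $T_0>0$, free evolution after $T_0$ gives $\|\Pi w^1\|\lesssim T_0^{1/4}+o(1)$. Hence $\Pi w^1\to0$, the cross terms vanish, and $\|v-\Gamma_T\|_\infty\lesssim\sqrt T$.

The map $v\mapsto v^3/\|v\|_\infty^2$ is globally Lipschitz on $L^\infty$. Picard iteration therefore gives uniqueness, monotonicity in $|z|$, and $v\ge\Gamma_T$. The last bound rules out the stop. ∎

## Appendix C: Long-time behaviour of the amplitude equation

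For solutions nonincreasing in $|z|$, put
$$a(T)=u(T,\infty),\qquad f=\frac{u-a}{1-a},\qquad k(T)=-f_{zz}(T,0).$$

**Proposition.** *(a) The solution in Lemma 3 satisfies $u\to U$ uniformly, $H\to H_*$ and $\mu\to\mu_*$ as $T\to\infty$.*

*(b) Let $\beta<6$. Consider an even solution on $T\le0$ such that, uniformly in time,*

* *$a\ge0$ and $\sup a<1$;*
* *$f>0$ and $-f_z/f\gtrsim\min(z,1)$ for $z>0$;*
* *$H\ge0$ is bounded, and $\inf H>0$ if $\beta>1$.*

*Then $(u,H)\equiv(U,H_*)$.*

### 1. A priori bounds

The function $F=v-v(T,\infty)$ solves $F_T=F_{zz}+VF$, with $V=2(u^2+ua+a^2)\in[0,6]$. Evenness gives $(\Gamma_\tau*F)(z)\ge e^{-z^2/4\tau}(\Gamma_\tau*F)(0)$. So if $V_1\le V\le V_2$ during $[T-\tau,T]$, then
$$f(T,z)\ge\exp\big[-(V_2-V_1)\tau-z^2/4\tau\big].\tag{C1}$$
It follows that the values $F(T,0)$ are comparable over unit times. Parabolic estimates then bound every $z$-derivative of $f$, uniformly in $a$.

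We also have $|f_z|\lesssim(1+|z|)f$. To see this, differentiate Duhamel's formula over one time unit, and split each convolution with $\Gamma'_\tau$ at distance $|z|\sqrt\tau$. The inner part is controlled by $\Gamma_\tau*F(T-\tau)\le F(T)$, and the outer part by Eq. (C1).

For the solution of Lemma 3, $F/\Gamma_T$ is a Brownian-bridge expectation of $\exp\int V$. Anderson's inequality [16] says that the centred Gaussian measure of a symmetric convex set does not increase as the set is translated along a ray. Since $V$ is even and nonincreasing in $|z|$, so is $F/\Gamma_T$. Thus
$$-f_z/f\ge z/2T.\tag{C2}$$

### 2. The plateau controls the shape

Define
$$K(a,a')=(1-a)(2+a)\frac{1+a'}{2+a'}.$$
On $[0,1]^2$ it decreases in $a$, increases in $a'$, and is at most $4/3$.

Fix $a'\in[0,1)$ and set, for $z>0$,
$$c=\frac{1-a'}{1+a'},\qquad \ell=1-f,\qquad Z=2\ell-c\ell^2,\qquad \sigma=-\frac{f_z}{f\sqrt Z}.$$
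Then $\sigma$ extends to a smooth even function with $\sigma(T,0)^2=k$.

**Lemma 4.** *Suppose $a\in[a_1,a_2]\subset[0,1)$ on $[T_0,T]$ and $\inf_z\sigma(T_0,z)\ge\sigma_0>0$. As $T-T_0\to\infty$, locally uniformly in $z$,*
$$\sigma^2\le K(a_1,a_2)+o(1)\ \text{ for }a'=a_2,\qquad \sigma^2\ge K(a_2,a_1)-o(1)\ \text{ for }a'=a_1.$$

*Proof.* Equation (4) becomes
$$f_T=f_{zz}+\big[k-2(1-a)(2+a)\ell+2(1-a)^2\ell^2\big]f.$$
The function $\vartheta=\int_0^\ell d\ell/((1-\ell)\sqrt Z)$ has $\vartheta_z=\sigma$ and satisfies
$$\vartheta_T=\vartheta_{zz}-\frac{k-\sigma^2+[(3+c)\sigma^2-2(1-a)(2+a)]\ell-2[c\sigma^2-(1-a)^2]\ell^2}{\sqrt Z}.$$
Differentiating in $z$ gives
$$\sigma_T=\sigma_{zz}+\mathsf d\,\sigma_z+\frac{f\sigma}{2-c\ell}\,\mathcal R,$$
$$\mathcal R=(k-\sigma^2)\frac{1-c\ell}{\ell}-\chi\big(\sigma^2-K(a,a')\big)-\frac{6(1-a)(a'-a)}{2+a'}\,\ell(3-c\ell).$$
Here $\mathsf d=2\sigma[f(1-c\ell)-Z]/\sqrt Z$ and $\chi=3+c-2c\ell(3-c\ell)\ge f$.

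Take $a'=a_2$ and $\eta>0$. Since $\sigma\lesssim1+z$, the function $\sigma-\eta z^2$ attains its maximum. There $\sigma^2\ge k$. If also $\sigma^2\ge K(a_1,a_2)$, then
$$\sigma_T\le2\eta(1+z\mathsf d)-\tfrac12f^2\sigma\big(\sigma^2-K(a_1,a_2)\big).$$
Likewise, for $a'=a_1$, at a minimum of $\sigma+\eta z^2$ with $\sigma^2\le K(a_2,a_1)$,
$$\sigma_T\ge-2\eta(1+z\mathsf d)+\tfrac12f^2\sigma\big(K(a_2,a_1)-\sigma^2\big).$$
Both bounds hold at $z=0$ too. There $z\mathsf d\to2$, and the diffusion, drift and $(k-\sigma^2)$ terms sum to $2\sigma_{zz}$.

We have $\mathsf d\le-\sigma/\sqrt2$ wherever $f\le1/4$. So $z\mathsf d$ is bounded above on compact time intervals. Letting $\eta\to0$ in the second inequality gives
$$\sigma\ge\min\big(\sigma_0,K(a_2,a_1)^{1/2}\big).$$
Hence $\ell\gtrsim\min(z^2,1)$ and $f$ decays exponentially, uniformly in time.

It follows that $1+z\mathsf d$ is uniformly bounded above, and is at most $-1$ outside a fixed interval. Inside that interval, $f\gtrsim1$ by Eq. (C1). Given any tolerance, for small $\eta$ each extremum therefore moves towards its claimed bound at speed at least $2\eta$ until it is within that tolerance. Let $T-T_0\to\infty$, and then $\eta\to0$. ∎

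### 3. Plateau and magnetization

The remaining equations are
$$\dot a=(1-a)\big[H+ak-2a(1+a)\big],\qquad \dot H=H\big[\beta-2-H+(1-a)k\big].\tag{C3}$$
Since $k$ is bounded, so is $H$. If $H>0$, then
$$\frac d{dT}\log\frac H{1-a}=\beta-2(1+a+a^2)+k.\tag{C4}$$
For $\beta>6$ this forces $a\to1$, and then $H\to\beta-2$. This proves (a) in that case.

Let $\beta<6$. We first check that the solution in (a) has the bounds on $a$ and $H$ assumed in (b).

If $a(T_n)\to1$, then $V\to6$ on preceding intervals of any fixed length, so $k(T_n)\to0$ by Eq. (C1). Applying Eq. (C4) at record times shows that $H/(1-a)$ is bounded. Applying Eq. (C3) at record times of $a$ then shows that $\sup a<1$. Lemma 4 now applies by Eq. (C2), and gives $\limsup k\le4/3$.

Suppose $\beta>1$ and $H\to0$ along record minima. Then $H$, and hence $a$, tends to zero on arbitrarily long preceding intervals. Lemma 4 gives $k\to1$, so $\dot H/H\to\beta-1>0$. This is a contradiction, and therefore $\inf H>0$.

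Now treat (a) and (b) together. Subscripts $\pm$ denote upper and lower limits in (a), and suprema and infima in (b). Lemma 4 gives
$$K_-:=K(a_+,a_-)\le k_-\le k_+\le K(a_-,a_+)=:K_+.$$
Put $W=H/(1+a)$ and $\phi_k(a)=a-a^2-ka/(1+a)$. Then
$$\dot a=(1-a^2)\big[W-a-a^2-\phi_k(a)\big],\qquad \dot W=W\big[\beta-2+k+2\phi_k(a)-2W\big].$$
Both right-hand sides increase with $k$.

Write $\Delta=a_+-a_-$. We use the identity
$$\phi_k(a)-\phi_k(a')=(a'-a)\Big[a+a'-1+\frac{k}{(1+a)(1+a')}\Big].$$
For $a\in[a_-,a_+]$ we have $K_+\le(1-a_-)(1+a_+)$ and $K_-\le(1+a_-)(1-a^2)$. Hence
$$\phi_{K_+}(a)-\phi_{K_+}(a_+)\le(a_+-a)(a_++a-a_-)\le a_+\Delta,$$
$$\phi_{K_-}(a_-)-\phi_{K_-}(a)\le a_-\Delta.$$

The upper value of a bounded differentiable function is approached along times where its derivative is at least $-o(1)$. The analogous statement holds for the lower value. Applying this to $a$ and $W$ gives
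$$\begin{aligned}2a_+(1+a_-)&\le\beta-2+K_+&&\text{if }W_+>0,\\ 2a_-(1+a_+)&\ge\beta-2+K_-&&\text{if }W_->0.\end{aligned}\tag{C5}$$

For $\beta>1$, subtraction yields
$$2\Delta\le K_+-K_-=\Delta\Big[(1+a_++a_-)\frac{1+a_+}{2+a_+}+\frac{1-a_+}{2+a_-}\Big]\le\frac{7+5a_+}{6}\,\Delta.$$
Since $a_+<1$, we get $\Delta=0$. Equation (C5) then reads $\beta=1+2a+3a^2$, and Eq. (C3) gives $H_\pm=H_*$.

For $\beta<1$, the derivation of the first line of Eq. (C5) remains valid with $a_-$ replaced by $0$. If $W_+>0$, it gives $2a_+\le\beta-1+a_+/2$, which is impossible. So $H_+=0$, and then $a_+=0$ by Eq. (C3).

In both cases Lemma 4 pins $\sigma^2$ to $1-a_*^2$. Integrating in $z$ gives Eq. (5). Monotonicity and convergence of the plateau make the convergence uniform in $z$. This proves the Proposition. ∎

## Appendix D: Proof of Theorem 1

We must extend the approximation from finite slow times to all times. This requires control of arbitrarily large lags, because a periodic orbit of long period resembles the separatrix on bounded intervals.

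Write $\rho=C/\epsilon$, $z=(t-s)/\tau_c$ and $H_\epsilon=3M^2/((1+\gamma)^2\epsilon^3)$. Since $6a_*^2<\mu_*$, we can fix $z_0>0$ with $6U(z_0)^2<\mu_*$. Take $\eta$ small, and $z_1\ge z_0+1$ with $U(z_1)\le a_*+\eta$.

Choose $T_1$ so that, for $T\ge T_1$, the solution of Lemma 3 has $(u,H,\mu)$ within $\eta/2$ of $(U,H_*,\mu_*)$. Put $t_1=T_1/\theta^2$. Let $t_*$ be the first $t\ge t_1$ at which one of the following fails for some $s\in[t_1,t]$:

1. $q(t)>\epsilon/2$, and $\varphi(t)<2\varphi(s)$ whenever $t-s\le\theta^{-2}$;
2. $|H_\epsilon(t)-H_*|<\eta$;
3. $|\rho(t,s)-U(z)|<\eta$ if $z\le z_1$;
4. $|\rho(t,s)|<a_*+2\eta$ if $z\ge z_1$.

These conditions prevent $t^\dagger$ from being reached. With Eq. (A9) and Lemma 1, they make every window in $[t_1,t_*]$ regular.

**Late windows are stationary.** Suppose $t_\epsilon\le t_*$ and $\theta^2t_\epsilon\to\infty$. Lemma 2 gives a limit on $T\le0$ satisfying the closed versions of conditions 1–4. Condition 1 and Eq. (B6) bound all $z$-derivatives of $u$, independently of $\eta$. By interpolation, $u$ is $C^2$-close to $U$ on $[0,z_0]$, and $\mu$ is close to $\mu_*$.

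The derivative $u_z$ solves a linear heat equation with potential $6u^2-\mu$. If $\beta>6$, this potential is uniformly negative, so the bounded solution $u_z$ vanishes. Then $u\equiv1$ and $H\equiv H_*$.

If $\beta<6$, the potential is uniformly negative for $z\ge z_0$, while $-u_z\gtrsim z$ on $[0,z_0]$. The maximum principle gives $u_z\le0$ for all $z\ge0$. The plateau solves $\dot a=-(\mu-2a^2)a+H$, so $0\le a\le a_*+2\eta$.

For small $\pi_0>0$, the function $u_z+\pi_0(u-a)$ is negative at $z_0$. It is a subsolution of the same linear equation, so it is nonpositive beyond $z_0$. Part (b) of the Proposition now gives $(u,H)\equiv(U,H_*)$.

Suppose that $t_*<\infty$ along a sequence $\epsilon\to0$. If $\theta^2t_*$ is bounded, use Lemma 3; otherwise use the stationarity just proved. Either way, conditions 1–3 hold strictly in the limit, and so does condition 4 at bounded $z$. It remains to consider pairs $(t_*,s)$ with $z\to\infty$.

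**Large lags with $\theta^2s\to\infty$.** Both windows are stationary. By Lemma 2, their normalized overlap converges to a solution on $T\le0$ of
$$\rho_T=\rho_{zz}-\mu_*\rho+2\rho^3+H_*,\qquad |\rho|\le a_*+2\eta.$$
Here we used that $M$ keeps its sign. Since $6(a_*+2\eta)^2<\mu_*$, the maximum principle gives $\rho\equiv a_*$.

**Large lags with $\theta^2s$ bounded.** Follow the two times backwards together, over $[t_*-s,t_*]$ and $[0,s]$. Let $X$ be the limiting overlap, with $T$ measured from the left endpoints.

The $\Pi$-components contribute nothing to $X$:

* If $\theta^2t_*$ is bounded, they are the pulses of Lemma 3, whose centres are separated by much more than their widths.
* Otherwise the later $\Pi$-component vanishes. It evolves freely on arbitrarily long preceding windows, during which $\|w\|^2$ grows like $e^{\mu_*T}$.

The remaining component of the later vector is bounded. Equation (B7) therefore gives $\sup_z|X(T,z)|\lesssim T^{1/4}$.

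Let $Y=\sqrt{v(T,\infty)v'(T,\infty)}$. The arithmetic–geometric mean inequality gives
$$\dot Y\ge\frac{2Y^3}{v_0v_0'}+|bb'|.$$
The cubic term of Eq. (B1) has Lipschitz constant at most $6$ on $|X|\le\sqrt{v_0v'_0}$. Comparison from $T=0$ gives $|X|\le Y$. Hence
$$\limsup|\rho(t_*,s)|\le\sqrt{aa'}\le a_*+\eta/2.$$

No condition can fail, so $t_*=\infty$ for small $\epsilon$.

Finally, take any sequence with $\epsilon\to0$ and $\theta^2s,\theta^2t\to\infty$. Stationarity of late windows and the first large-lag argument give $\rho(t,s)-U(z)\to0$ and $H_\epsilon(t)\to H_*$. This is the asserted double limit. In regime (ii) with $\beta<1$, $M^2$ is multiplied by $e^{\beta-1}+o(1)$ over each late unit window, so it decays exponentially. Regime (i) is covered by Lemma 1. ∎

## Appendix E: Computation of the largest Lyapunov exponent

Solve Eq. (6) with $\xi'=Sy$. The sign change $\zeta'\mapsto-\zeta'$ extends to a measure-preserving automorphism commuting with $S$. It fixes $x$ and reverses $y$. Hence $\mathbb Ey=0$, the field $\xi'$ is independent of $\xi$, and $S^*y=ry$.

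Put $h'=g(S+\gamma S^*)y$. Equation (A3) gives $\|h'\|_{L^p}\lesssim[y]$, and integration by parts gives $S^*[(D-\alpha)h']=ny$. So $y/\varphi$ satisfies Eq. (A8) with the same $\nu$ and $\varphi$. Its sources obey the bounds in Eq. (A7) with $y$ in place of $x$ and no mean term.

On regular windows, Eq. (B4) is replaced by
$$B_y=-(\xi^2-q)\xi'+o(\epsilon)[y].$$
The leading term has covariance $2C(t,s)^2\,\mathbb E\,y(t)y(s)$. The compactness, transport and limit steps of Lemma 2 need only an upper bound on the normalized vector, so they apply unchanged. After restoring the factor $\varphi^2\propto1/v_0$, the autocorrelation of $y$, divided by a constant on each window, converges to a solution of
$$Y_T=Y_{zz}+(6u^2-\mu)Y,\qquad |Y(T,z)|\le Y(T,0).\tag{E1}$$
For $\beta>6$, the maximum principle on long late windows gives the stated upper bound.

Let $a_*<1$ and $\mathcal A=\partial_z^2+6U^2-\mu_*$. The function $U'$ is a zero mode with one node, so $E_*>0$. Let $\psi>0$ be the leading eigenfunction. For $a_*=0$, direct substitution gives $\psi=\operatorname{sech}^2z$ and $E_*=3$.

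The potential tends to a negative constant at infinity. So on bounded uniformly continuous functions, $e^{T\mathcal A}$ is a compact perturbation of a contraction, and $E_*$ is an isolated simple leading eigenvalue. Therefore
$$e^{T(\mathcal A-E_*)}Y\longrightarrow\psi\,\frac{\int\psi Y}{\int\psi^2},\qquad\text{uniformly for }\|Y\|_\infty\le1.\tag{E2}$$

On the initial windows, the argument of Lemma 3 shows that $Y$ starts from a point mass. It is therefore positive and obeys the bound (C1). Choose $c_0>0$ small and $R$ large so that $\int_{|z|>R}\psi<c_0/2$ and
$$\int_{-R}^R\psi(z)\,\frac{Y(T,z)}{Y(T,0)}\,dz>c_0\tag{E3}$$
holds with a margin both for this solution, at all $T\ge2$, and for $Y=\psi$.

Take a large window length $L$, and start late enough that $(u,\mu)$ is sufficiently close to $(U,\mu_*)$. By Eq. (E2), condition (E3) at the start of a window implies the same condition, with a margin, at its end. It also implies that $\mathbb Ey^2$ grows over the window by $e^{E_*L+O(1)}$, where the $O(1)$ is independent of $L$.

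For small $\epsilon$, compactness makes these statements uniform over all later windows. We let successive windows overlap, so that the convergence also holds at their endpoints. Induction gives
$$\limsup_{\epsilon\to0}\Big|\frac{2\lambda^\pm}{\theta^2}-E_*\Big|\lesssim\frac1L.$$
Letting $L\to\infty$ proves Theorem 2. ∎

## References

1. H. Sompolinsky, A. Crisanti and H. J. Sommers, Phys. Rev. Lett. **61**, 259 (1988).
2. C. Martorell, R. Calvo, A. Annibale and M. A. Muñoz, *Dynamically selected steady states and criticality in non-reciprocal networks*, arXiv:2312.12039.
3. A. Crisanti and H. Sompolinsky, Phys. Rev. E **98**, 062120 (2018).
4. J. Kadmon and H. Sompolinsky, Phys. Rev. X **5**, 041030 (2015).
5. F. Mastrogiuseppe and S. Ostojic, Neuron **99**, 609 (2018).
6. C. Martorell, R. Calvo, A. Roig, A. Annibale and M. A. Muñoz, *Ergodicity breaking and high-dimensional chaos in random recurrent networks*, arXiv:2510.07932.
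7. S. J. Fournier, A. Pacco, V. Ros and P. Urbani, *Non-reciprocal interactions and high-dimensional chaos*, arXiv:2503.20908.
8. S. Fournier and P. Urbani, *Chaos in high-dimensional dynamical systems with tunable non-reciprocity*, arXiv:2601.04702.
9. D. Martí, N. Brunel and S. Ostojic, Phys. Rev. E **97**, 062314 (2018).
10. N. Sherf *et al.*, *Complexity and dynamics of partially symmetric random neural networks*, arXiv:2512.24439.
11. G. Yang, *Tensor programs III: Neural matrix laws*, arXiv:2009.10685.
12. J. MacLaurin and P. Vilanova, *An autonomous spectral representation for fully asymmetric spherical Sherrington–Kirkpatrick dynamics*, arXiv:2610.39115.
13. L. Modica, Comm. Pure Appl. Math. **38**, 679 (1985).
14. H. J. Sommers, A. Crisanti, H. Sompolinsky and Y. Stein, Phys. Rev. Lett. **60**, 1895 (1988).
15. S. O'Rourke and D. Renfrew, Electron. J. Probab. **19**, no. 43 (2014).
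16. T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
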